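\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newcommand{\prob}{\mathbf{P}}
\newcommand{\expec}{\mathbf{E}}
\newcommand{\sets}{\mathbb{S}}
\newcommand{\setZ}{\mathcal{Z}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\markov}{\mathsf{MC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}

\title{A Short Existence Proof for Mean Field Equilibria\\ in Resource Sharing Settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the mean field model of Yang, Iyer and Frazier, in which agents share a randomly varying resource at a location and repeatedly decide whether to move elsewhere. Their main theorem states that there is an equilibrium in which agents leave every sufficiently crowded location. We give a short proof of this theorem under the same hypotheses. The equilibrium is a fixed point of one continuous map, given by explicit formulas, on a product of intervals and simplices. The proof uses no comparison with queues and no results on how steady states or value functions vary with the strategy. We also observe that when payoffs are non-increasing in congestion, every equilibrium has threshold form.
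\end{abstract}

\section{Introduction}

We consider agents who move among many locations in search of a resource that fluctuates over time. A ride-hailing driver is a typical example: her earnings depend on the demand in her neighborhood and on how many drivers serve it, and she can always try another neighborhood. \citet{YIF18} model such a system through one representative location, and prove that it has a mean field equilibrium (their Theorem~3.1).

Their proof starts from a strategy and solves in turn for the steady state, the arrival rate, the value function and the best responses. Each solution must then be shown to vary continuously, or upper hemicontinuously, with the strategy. Compactness requires a uniform positive lower bound on the payoff from switching and a uniform bound on the crowd that an agent will tolerate. The argument takes eighteen lemmas in seven appendices. It uses couplings with $M/M/\infty$ queues, the theorems of Prohorov and Berge, a Chernoff bound, and weak convergence of Markov processes.

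In this paper, we prove the theorem with three short lemmas. We treat all the unknowns as coordinates of one point and update each by a formula, so that no equation has to be solved until the fixed point is reached. The obstacle to this plan is the steady state. Probability mass can escape to infinity, and the transition rates are unbounded, so no single step size $h>0$ keeps the natural update $\pi\mapsto\pi+h\pi\sQ$ non-negative. We therefore take as unknowns only the \emph{conditional} laws of the resource given the number of agents, and recover the law of that number from the birth--death product formula. The formula gives factorial tails. It also makes the net flow into each population level zero, so each level can have its own step size.

The uniform bounds then become unnecessary. We show that agents leave crowded locations only after the equilibrium has been found, using the fact that an agent's rank among $n$ independent identical clocks is uniform.

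\subsection{Related Work}

The closest work is \citet{YIF18}, together with its precursor \citep{YIF16}, which outlines the same method for two resource levels and non-increasing payoffs. We know of no other proof of the theorem. From these papers we take the model, the interval for the arrival rate, the upper bound on values, and the first-step form of the Bellman equation. We assume none of their lemmas.

Our work also relates to general existence results for stationary mean field equilibria \citep{JR88,AJW15,LW19,Neu19,EBCDF21}. In particular, \citet{AJW15} give strategies the topology of pointwise convergence, as we do, and \citet{EBCDF21} update a policy together with one step of a distribution on a finite state space. In those models an agent interacts with others only through an aggregate. Here she plays a stochastic game against the finitely many agents at her location.

The ingredients of our map come from several older sources. Replacing best responses by a continuous improvement step is due to \citet{Nash51}, and the projected step we use is standard for variational inequalities \citep{Eaves71}. Carrying continuation values as extra coordinates is familiar from the theory of discounted stochastic games that began with \citet{Fink64} and \citet{Tak64}. Splitting a distribution into conditional laws and the steady state of an aggregated chain is the idea behind aggregation/disaggregation algorithms for finite Markov chains \citep{Tak75,Haviv87}. Our contribution is to use this splitting to obtain a compact domain and an explicit self-map for the equilibrium problem.

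\section{Model}
\label{sec:model}

We recall the model of \citet{YIF18}, writing $U$ and $v$ for their $V_{\mathsf{st}}$ and $V_{\mathsf{sw}}$.

\subsection{Dynamics of a Single Location}

The resource level is a Markov chain on a finite set $\setZ$, with rates $\mu_{zy}>0$ for $y\neq z$. The state of the location is $(z,n)\in\sets=\setZ\times\{0,1,\dots\}$, where $n$ counts the agents present. Let $\sets_+$ be the set of states with $n\geq1$.

Agents arrive in a Poisson stream of rate $\kappa>0$, and each carries an independent Poisson clock of rate $\lambda>0$. When her clock rings in state $(z,n)$, an agent earns $F(z,n)$ and then survives with probability $\gamma\in(0,1)$. A survivor either stays, or switches and collects a final payoff $v>0$. The \emph{resource-sharing function} $F:\sets_+\to[0,\infty)$ is not identically zero, and $F(z,n)\to0$ as $n\to\infty$ for each $z$. In particular, $F$ is bounded.

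A \emph{strategy} $\xi:\sets_+\to[0,1]$ gives the probability of staying in each state; by convention $\xi(z,0)=1$. Under $\xi$, each agent departs at rate
\[
d(z,n)=\lambda\bigl(1-\gamma\xi(z,n)\bigr)\in[\lambda(1-\gamma),\lambda].
\]
The location then follows the chain $\markov(\xi,\kappa)$, whose generator $\sQ$ has the jumps
\begin{equation}\label{eq:rates}
(z,n)\to
\begin{cases}
(y,n)&\text{at rate }\mu_{zy},\quad y\neq z,\\
(z,n+1)&\text{at rate }\kappa,\\
(z,n-1)&\text{at rate }n\,d(z,n).
\end{cases}
\end{equation}
This chain is irreducible. It is also non-explosive: a bounded time interval contains finitely many arrivals and resource changes, and hence finitely many departures.

\subsection{The Decision Problem of One Agent}

Fix an agent, and let the others follow $\xi$. While she waits, she sees the chain $X_t=(Z_t,N_t)$ on $\sets_+$ whose jump rates $q(s,s')$ are those of \eqref{eq:rates} with $(n-1)d(z,n)$ in place of $n\,d(z,n)$.\footnote{These are the rates in the first-step equations of \citet[Appendix~E]{YIF18} and \citet{YIF16}. Section~2.2 of the former can also be read as taking $X$ to be $\markov(\xi,\kappa)$ itself, with some values $F(z,0)\geq0$. Our existence proof covers that reading too: index $U$ by $\sets$, let $q$ be the rates \eqref{eq:rates}, and count $n+1$ clocks in Lemma~\ref{lem:crowd}, which turns $k/n$ into $(k+1)/(n+1)$.} We set $q(s,s)=0$. This chain is likewise irreducible and non-explosive. Her next ring comes at an exponential time $\tau$ of rate $\lambda$, independent of $X$. Her value $V$ at a ring and her continuation value $U$ from staying satisfy
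\begin{equation}\label{eq:bellman}
V(s)=F(s)+\gamma\max\{U(s),v\},\qquad U(s)=\expec_s[V(X_\tau)],\qquad s\in\sets_+.
\end{equation}
Substituting the first equation into the second gives a $\gamma$-contraction in the sup-norm, so \eqref{eq:bellman} has exactly one bounded solution. The strategy $\xi$ is a best response to itself when
\begin{equation}\label{eq:br}
\xi(s)=1\ \text{ if }U(s)>v,\qquad \xi(s)=0\ \text{ if }U(s)<v,\qquad s\in\sets_+.
\end{equation}

\subsection{Mean field equilibrium}

Two more conditions tie the location to the rest of the system. Switching must be worth as much as joining a location in steady state, and the mean population must equal a given \emph{agent density} $\beta>0$.

\begin{definition}[Mean field equilibrium]
A triple $(\xi,\kappa,v)$ with $\kappa,v>0$ is a mean field equilibrium (MFE) if the bounded solution of \eqref{eq:bellman} and the steady state distribution $\pi$ of $\markov(\xi,\kappa)$ satisfy \eqref{eq:br} and
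\begin{equation}\label{eq:consistency}
v=\sum_{(z,n)\in\sets}\pi(z,n)\,U(z,n+1),\qquad \sum_{(z,n)\in\sets}n\,\pi(z,n)=\beta.
\end{equation}
\end{definition}

\section{Existence of a mean field equilibrium}
\label{sec:existence}

We now state the theorem and construct the map that proves it.

\begin{theorem}[Yang, Iyer and Frazier]\label{thm:existence}
Let $\lambda$, $\beta$ and the rates $\mu_{zy}$ be positive, and let $\gamma$ and $F$ be as in Section~\ref{sec:model}. Then there is an MFE $(\xi,\kappa,v)$ such that $\xi(z,n)=0$ for every $z\in\setZ$ once $n$ is sufficiently large.
\end{theorem}

The proof relies on two textbook results.
\begin{itemize}
\item[(a)] \emph{The Schauder--Tychonoff theorem} \citep[Corollary~17.56]{AB06}. A continuous self-map of a non-empty compact convex subset of a locally convex Hausdorff space has a fixed point.\footnote{We need only a countable product of intervals and simplices, for which Brouwer's theorem suffices. Freeze all but the first $k$ factors, take a fixed point of the first $k$ components of the map, and pass to a coordinatewise convergent subsequence as $k\to\infty$.}
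\item[(b)] \emph{Invariant distributions} \citep[Theorem~3.5.3]{Norris97}. If an irreducible non-explosive chain with generator $\sQ$ has a probability vector $\pi$ with $\pi\sQ=0$, then the chain is positive recurrent, and $\pi$ is its unique steady state distribution and is strictly positive.
\end{itemize}

We list the steps first and then assemble them. The three lemmas they refer to are proved in Appendices~\ref{ap:map}--\ref{ap:crowd}.

\begin{enumerate}
\item First, we choose the domain. Let $M=\|F\|_\infty/(1-\gamma)$, let $\Delta(\setZ)$ be the simplex of probability vectors on $\setZ$, and put
\[
\Upsilon=[0,1]^{\sets_+}\times[\beta\lambda(1-\gamma),\beta\lambda]\times\Delta(\setZ)^{\{0,1,\dots\}}\times[0,M]^{\sets_+}.
\]
With the product topology, this is a compact convex subset of a countable product of real lines. We write its points as $(\xi,\kappa,\sigma,U)$. Here $\sigma_n$ is a guess for the law of the resource level given $n$ agents, and $U$ is a guess for the continuation value. No relation among the coordinates is assumed.

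\item Second, we attach a probability vector $\pi$ on $\sets$ to each point of $\Upsilon$:
\[
d_n=\sum_z\sigma_n(z)d(z,n),\qquad
w_n=\prod_{j=1}^n\frac{\kappa}{j\,d_j},\qquad
p_n=\frac{w_n}{\sum_{j\geq0}w_j},\qquad
\pi(z,n)=p_n\sigma_n(z),
\]
where $w_0=1$. By construction, the flows between adjacent population levels balance:
\begin{equation}\label{eq:flow}
\kappa p_n=(n+1)\,d_{n+1}\,p_{n+1},\qquad n\geq0.
\end{equation}
We also define
\begin{equation}\label{eq:derived}
m=\sum_n np_n,\qquad v=\sum_{z,n}\pi(z,n)U(z,n+1),\qquad V=F+\gamma\max\{U,v\}.
\end{equation}

\item Third, we define the map. Let $c_n=\lambda(\beta+n)+\max_z\sum_{y\neq z}\mu_{zy}$, which bounds the total rate out of $(z,n)$ in \eqref{eq:rates}. Set $\Phi(\xi,\kappa,\sigma,U)=(\xi',\kappa',\sigma',U')$, where
\begin{align}
\xi'(s)&=\min\bigl\{1,\max\{0,\ \xi(s)+U(s)-v\}\bigr\},\label{eq:xi}\\
\kappa'&=\beta\kappa/m,\label{eq:kappa}\\
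\sigma'_n(z)&=\sigma_n(z)+\frac{(\pi\sQ)(z,n)}{c_n\,p_n},\label{eq:sigma}\\
U'(s)&=\frac{\lambda V(s)+\sum_{s'}q(s,s')U(s')}{\lambda+\sum_{s'}q(s,s')}.\label{eq:U}
\end{align}
Lemma~\ref{lem:map} checks that $\Phi$ is a continuous self-map of $\Upsilon$.

\item Fourth, Lemma~\ref{lem:fixed} reads off the equilibrium conditions from these four formulas at a fixed point.

\item Finally, Lemma~\ref{lem:crowd} shows that for any $v>0$, switching is strictly better than staying at a sufficiently crowded location.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By Lemma~\ref{lem:map} and (a), $\Phi$ has a fixed point $(\xi,\kappa,\sigma,U)$. By Lemma~\ref{lem:fixed}, $(\xi,\kappa,v)$ is an MFE with continuation value $U$. Lemma~\ref{lem:crowd} gives $U(z,n)<v$ for all $z$ and all large $n$, and \eqref{eq:br} then gives $\xi(z,n)=0$.
\end{proof}

\section{Equilibria for Decreasing Resource-Sharing Functions}

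Call $\xi$ a \emph{threshold strategy} if for each $z$ there is an integer $k_z$ such that $\xi(z,n)=1$ for $n<k_z$ and $\xi(z,n)=0$ for $n>k_z$. When $F$ is non-increasing in $n$, \citet[Theorem~4.1]{YIF18} obtain an MFE of this form by modifying their fixed point argument. That result also follows from Theorem~\ref{thm:existence} with no second fixed point argument, because there are no other equilibria.

\begin{theorem}\label{thm:threshold}
If $F(z,n)$ is non-increasing in $n$ for each $z$, then the strategy of every MFE is a threshold strategy.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:crowd} and \eqref{eq:br}, there is a least $k_z\geq1$ with $\xi(z,k_z)<1$, and it satisfies $U(z,k_z)\leq v$. Lemma~\ref{lem:strict} in Appendix~\ref{ap:strict} shows that $U$ is strictly decreasing in $n$. Hence $U(z,n)<v$ and $\xi(z,n)=0$ for $n>k_z$.
\end{proof}

\section{Conclusion}

The existence theorem of \citet{YIF18} reduces to checking four explicit formulas and one symmetry of the agents' clocks. Their longer argument gives some information beyond the theorem that we do not derive: explicit bounds on the switching payoff and on the cutoff, and uniqueness of the arrival rate for a given strategy. Our proof also leaves open whether the equilibrium is unique, and whether iterating $\Phi$ is a useful way to compute one.

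\appendix

\section{Continuity and range of $\Phi$}
\label{ap:map}

\begin{lemma}\label{lem:map}
The map $\Phi$ is well defined and continuous, and $\Phi(\Upsilon)\subseteq\Upsilon$.
\end{lemma}

\begin{proof}
Let $b=\beta/(1-\gamma)$. Since $d_j\in[\lambda(1-\gamma),\lambda]$ and $0<\kappa\leq\beta\lambda$, each $w_n$ is continuous on $\Upsilon$, with $0<w_n\leq b^n/n!$. Thus $\sum_n w_n$ converges uniformly, and it is at least $w_0=1$. Each $p_n$ is therefore continuous, with $0<p_n\leq b^n/n!$. The series for $m$ and $v$ then converge uniformly too, so $m$ and $v$ are continuous, and $m>0$. Each of \eqref{eq:xi}--\eqref{eq:U} combines finitely many continuous functions and divides only by positive ones. Hence $\Phi$ is continuous.

We check the range one coordinate at a time. Clearly $\xi'(s)\in[0,1]$.

Summing \eqref{eq:flow} gives $\kappa=\sum_n nd_np_n$. So $\lambda(1-\gamma)m\leq\kappa\leq\lambda m$, which says that $\kappa'\in[\beta\lambda(1-\gamma),\beta\lambda]$.

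We have $(\pi\sQ)(z,n)\geq-c_n\pi(z,n)=-c_np_n\sigma_n(z)$, so $\sigma'_n(z)\geq0$. When we sum over $z$, the resource transitions cancel, leaving
\[
\sum_z(\pi\sQ)(z,n)=\bigl[\kappa p_{n-1}-nd_np_n\bigr]+\bigl[(n+1)d_{n+1}p_{n+1}-\kappa p_n\bigr],
\]
with $p_{-1}=0$. Both brackets vanish by \eqref{eq:flow}, so $\sigma'_n\in\Delta(\setZ)$.

Finally, $v\in[0,M]$, and hence $0\leq V\leq\|F\|_\infty+\gamma M=M$. So $U'(s)$ is an average of numbers in $[0,M]$.
\end{proof}

\section{Fixed points of $\Phi$}
\label{ap:fixed}

\begin{lemma}\label{lem:fixed}
Let $(\xi,\kappa,\sigma,U)$ be a fixed point of $\Phi$, and define $v$ and $V$ by \eqref{eq:derived}. Then $(V,U)$ is the bounded solution of \eqref{eq:bellman}, and $(\xi,\kappa,v)$ is an MFE.
\end{lemma}

\begin{proof}
From $\sigma'=\sigma$ we get $\pi\sQ=0$. By (b), $\pi$ is the steady state distribution of $\markov(\xi,\kappa)$, and it is strictly positive. From $\kappa'=\kappa$ we get $m=\beta$. With the definition of $v$, this gives \eqref{eq:consistency}.

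If $U(s)>v$ and $\xi(s)<1$, then $\xi'(s)>\xi(s)$. If $U(s)<v$ and $\xi(s)>0$, then $\xi'(s)<\xi(s)$. So $\xi'=\xi$ gives \eqref{eq:br}.

Let $T_k$ be the time of the $k$th jump of $X$. The equation $U'=U$ is the case $k=1$ of
\[
U(s)=\expec_s\bigl[V(X_\tau);\ \tau<T_k\bigr]+\expec_s\bigl[U(X_{T_k});\ \tau\geq T_k\bigr].
\]
The general case follows by induction, using the Markov property at $T_k$ and the memorylessness of $\tau$. Since $X$ is non-explosive, $T_k\to\infty$, and bounded convergence gives $U(s)=\expec_s[V(X_\tau)]$. Thus $(V,U)$ is the bounded solution of \eqref{eq:bellman}.

It remains to show that $v>0$. Choose $(z,n)\in\sets_+$ with $F(z,n)>0$. Then $V(z,n)>0$, so $U(z,n)=U'(z,n)>0$. Therefore $v\geq\pi(z,n-1)U(z,n)>0$.
\end{proof}

\section{Switching from crowded locations}
\label{ap:crowd}

\begin{lemma}\label{lem:crowd}
For any strategy $\xi$ and any $\kappa,v>0$, the bounded solution of \eqref{eq:bellman} satisfies $U(z,n)<v$ for all $z$ and all sufficiently large $n$.
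\end{lemma}

\begin{proof}
Start from $(z,n)$. The first rings of the $n$ agents present are independent exponentials of rate $\lambda$, and $\tau$ is one of them. By symmetry, the number of these agents whose first ring is at or after $\tau$ is uniform on $\{1,\dots,n\}$. An agent can depart only when her clock rings, so all of these are counted in $N_\tau$. Hence $\prob_{(z,n)}(N_\tau\leq k)\leq k/n$ for every $k\geq1$. Since $V\geq0$, it follows that
\[
U(z,n)\leq\frac kn\,\|V\|_\infty+\sup_{y\in\setZ,\ j>k}V(y,j).
\]
Put $u=\limsup_n\max_zU(z,n)$, which is finite. Letting $n\to\infty$ and then $k\to\infty$, and using $F(y,j)\to0$ and $v>0$, we obtain
\[
u\leq\limsup_{j\to\infty}\max_yV(y,j)=\gamma\max\{u,v\}<\max\{u,v\}.
\]
Thus $u<v$.
\end{proof}

\section{Strict monotonicity of the continuation value}
\label{ap:strict}

This appendix is needed only for Theorem~\ref{thm:threshold}. The first paragraph of the proof reproves Lemma~4.1 of \citet{YIF18} by their coupling idea, and the second adds strictness.

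\begin{lemma}\label{lem:strict}
Suppose $F$ is non-increasing in $n$. For any strategy $\xi$ and any $\kappa,v>0$, the bounded solution $U$ of \eqref{eq:bellman} is strictly decreasing in $n$.
\end{lemma}

\begin{proof}
Run copies of $X$ from $(z,n)$ and $(z,n+1)$ with the same resource path and the same $\tau$. Given that path, let the two populations move independently until they meet, and together afterwards. They move by unit steps, and almost surely they do not jump simultaneously before meeting, so they stay ordered. The contraction defining $U$ therefore preserves the closed set of bounded functions that are non-increasing in $n$. Hence $U$ and $V$ are non-increasing in $n$.

Let $D(z,n)=U(z,n)-U(z,n+1)\geq0$. Conditioning in \eqref{eq:bellman} on the first jump or ring shows that $U(s)$ equals the right side of \eqref{eq:U}. Clearing denominators, and subtracting the equation at $(z,n+1)$ from the one at $s=(z,n)$, gives
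\[
\Bigl(\lambda+\kappa+n\,d(z,n+1)+\sum_{y\neq z}\mu_{zy}\Bigr)D(s)
=\lambda\bigl(V(z,n)-V(z,n+1)\bigr)+\sum_{s'}q(s,s')D(s').
\]
Every term on the right is non-negative. If $D$ vanishes at one state, it therefore vanishes everywhere, by irreducibility. Then $U$ and $V$ are constant in $n$, and so is $F=V-\gamma\max\{U,v\}$. This is impossible, since $F$ tends to zero and is not identically zero.
\end{proof}

\end{document}
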